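\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Quasidiagonality and connectivity without exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

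\begin{document}

\begin{abstract}
A separable $C^*$-algebra is \emph{connective} if it embeds into a cone approximately, by completely positive maps. Voiculescu's theorem makes its minimal tensor product with any $C^*$-algebra quasidiagonal. Gabe has shown that an exact $C^*$-algebra is connective precisely when its primitive spectrum has no non-empty compact open subset.

We settle the non-exact case. The spectral criterion fails: there is an extension of a cone by a cone that has trivial shape and is not quasidiagonal. It is replaced by a converse to Voiculescu's theorem: a separable $C^*$-algebra is connective as soon as its tensor product with one unital $C^*$-algebra without amenable traces is quasidiagonal.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\thetheorem}{\Alph{theorem}}

A separable $C^*$-algebra $A$ is \emph{connective} if there are completely positive contractive (c.p.c.) maps
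\[
  \Phi_i \colon A \longrightarrow C_0\big((0,1], \cB(\ell^2)\big), \qquad i \geq 1,
\]
that are asymptotically multiplicative and asymptotically isometric. Dadarlat and Pennig introduced this property in \cite{DP-def}. They showed that it characterizes the nuclear $C^*$-algebras that are homotopy symmetric, that is, those whose $E$-theory can be unsuspended \cite{DL}.

Connectivity is a very robust source of quasidiagonality. A unital quasidiagonal $C^*$-algebra has an amenable trace, so neither $\cO_2$ nor $C^*_r(\mathbb F_2)$ is quasidiagonal. Nevertheless, if $A$ is connective, then Voiculescu's homotopy invariance theorem \cite{Voi} shows that $A \otimes B$ is quasidiagonal for \emph{every} $B$.

Which $C^*$-algebras are connective? Dadarlat and Pennig found a necessary condition: $\Prim(A)$ must have no non-empty compact open subset. They proved it sufficient for nuclear $C^*$-algebras with Hausdorff spectrum \cite[Proposition~2.7]{DP-conn}. Gabe proved it sufficient for all exact $C^*$-algebras, using the ideal-related $\cO_2$-embedding theorem. He also showed that, for traceless exact $C^*$-algebras, the same condition is equivalent to quasidiagonality and to stable finiteness \cite{Gabe}. These papers leave open whether the condition is sufficient in general and, if it is not, what characterizes connectivity. We answer both questions, beginning with the second.

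\begin{theorem}\label{thm:A}
  For a separable $C^*$-algebra $A$, the following are equivalent:
  \begin{enumerate}
  \item $A$ is connective;
  \item $A \otimes B$ is quasidiagonal for every $C^*$-algebra $B$;
  \item $A \otimes B$ is quasidiagonal for some non-zero unital $C^*$-algebra $B$ with no amenable tracial state;
  \item every isometry in the unitization of $A \otimes \cB(\ell^2)$ is a unitary.
  \end{enumerate}
\end{theorem}

Thus a tensor product with a unital factor $B$ can be quasidiagonal only if $B$ has an amenable trace or Voiculescu's homotopy argument applies to the other factor. For instance, if $G$ is a non-amenable discrete group, then $A \otimes C^*_r(G)$ is quasidiagonal if and only if $A$ is connective. The case $A = \mathbb C$ is Rosenberg's theorem \cite{Had}. Taking $B = \cO_\infty$ shows that a separable $\cO_\infty$-stable $C^*$-algebra is quasidiagonal exactly when it satisfies the finiteness condition (iv).

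Condition (iv) cannot be weakened to stable finiteness, and the spectral condition is not sufficient.

\begin{theorem}\label{thm:B}
  There is a separable $\cO_2$-stable $C^*$-algebra $A$ such that
  \begin{enumerate}
  \item $A$ is an extension of a cone by a cone, $A$ is stably projectionless, and $\Prim(A)$ has no non-empty compact open subset;
  \item $\id_A$ is null-homotopic as an asymptotic morphism;
  \item $A$ is not quasidiagonal, and in particular is not connective.
  \end{enumerate}
\end{theorem}

This example marks the limit of several other known results. By (ii) and \cite{Dad}, $A$ has trivial shape, so it is an inductive limit of projective $C^*$-algebras by \cite{Thiel}. Hence the quasidiagonality of contractible $C^*$-algebras does not extend to those of trivial shape. Shulman proved that homotopy symmetric $C^*$-algebras are MF \cite{Shu}, and by (ii) and (iii), ``MF'' cannot be improved to ``quasidiagonal''. Finally, connectivity passes to extensions of nuclear $C^*$-algebras \cite[Theorem~2.4]{DP-conn}, but by (i) and (iii) it does not pass to all extensions.

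The gluing step in our method is in the spirit of the work of Carri\'on and Schafhauser on asymptotic homotopy lifting \cite{CS}. They construct a homotopy one stage of a shape system at a time. Nearby morphisms are joined by short homotopies \cite[Corollary~3.4]{CS}, and a homotopy is lifted by gluing it to a fixed morphism along an approximate direct sum decomposition \cite[Theorem~4.3]{CS}. Each such step costs one shift in the shape system, that is, a loss of multiplicativity. We need an unbounded number of steps, so we prove a local gluing result with no loss (Theorem~\ref{thm:local}). The maps it produces form convex cones. If $A$ is not connective, the Hahn--Banach theorem turns the lifting step into an operator inequality (Theorem~\ref{thm:main}), from which Theorem~\ref{thm:A} follows by counting eigenvalues. Part (ii) of Theorem~\ref{thm:B} is a direct instance of asymptotic homotopy lifting.

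Several ingredients are borrowed. Gluing along a slowly varying cutoff is Berg's technique, as used in \cite{Voi}. Shulman \cite{Shu} proved homotopy lifting theorems for all separable $C^*$-algebras and applied them to quasidiagonality. The duality argument is modeled on matrix convexity \cite{EW} and on noncommutative Positivstellens\"atze \cite{HM}. The example in Theorem~\ref{thm:B} builds on Wassermann's use of Kazhdan projections \cite{Was} and on the mapping cone argument of \cite{HLS}. As we recall, Kazhdan projections were also combined with shifts in the 2026 work of OpenAI and Eckhardt on non-MF groups and of Ozawa on the hyperfinite $\mathrm{II}_1$ factor. We have not been able to consult those papers and use no result from them.

\subsection*{Notation}
The symbol $\otimes$ denotes the minimal tensor product, and $A^+$ is the forced unitization of $A$. The cone over $A$ is $CA = C_0((0,1], A)$. We write $\mathbb R_+ = [0,\infty)$ and $A_{\rm as} = C_b(\mathbb R_+, A)/C_0(\mathbb R_+, A)$. Asymptotic morphisms into $A$ are identified, up to equivalence, with $^*$-homomorphisms into $A_{\rm as}$. Unital completely positive is abbreviated u.c.p.

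\renewcommand{\thetheorem}{\arabic{theorem}}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\tableofcontents

\section{Connectivity and quasidiagonality}\label{sec:prelim}

We collect here the known facts that will be needed. A $C^*$-algebra $C$ is \emph{quasidiagonal} if there is a net of c.p.c.\ maps $\psi_\lambda \colon C \to M_{r_\lambda}$ such that $\|\psi_\lambda(ab) - \psi_\lambda(a)\psi_\lambda(b)\| \to 0$ and $\|\psi_\lambda(a)\| \to \|a\|$ for all $a, b \in C$.

\begin{theorem}[{Dadarlat--Pennig; see \cite[Section~1]{DP-conn}}]\label{thm:DP}
  If $A$ is connective, then for every $C^*$-algebra $B$, the algebra $A \otimes B$ is quasidiagonal and contains no non-zero projection.
\end{theorem}

The next result may be taken as the definition of an amenable trace.

\begin{theorem}[{Kirchberg; see \cite[Theorem~6.2.7]{BO}}]\label{thm:amenable}
  A tracial state $\tau$ on a unital $C^*$-algebra $B$ is amenable if and only if $b \otimes b' \mapsto \tau(bb')$ extends to a bounded functional on $B \otimes B^{\rm op}$.
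\end{theorem}

We will verify connectivity through the following finite condition.

\begin{lemma}\label{lem:criterion}
  Let $A$ be a separable $C^*$-algebra. Suppose that for all self-adjoint contractions $x_1, \dots, x_d \in A$ and all $\epsilon > 0$, there is a c.p.c.\ map $\Phi \colon A \to CM_k$, for some $k$, such that
  \begin{equation}\label{eq:criterion}
    \|\Phi(x_j^2) - \Phi(x_j)^2\| \leq 3\epsilon \quad\text{and}\quad \|\Phi(x_j)\| \geq \|x_j\| - 3\epsilon, \qquad 1 \leq j \leq d.
  \end{equation}
  Then $A$ is connective.
\end{lemma}

\begin{proof}
  Let $(x_j)$ be dense in the self-adjoint contractions of $A$, and choose $\Phi_i$ for $x_1, \dots, x_i$ and $\epsilon = 1/i$. The induced c.p.c.\ map $A \to \prod_i CM_{k_i} / \bigoplus_i CM_{k_i}$ has every $x_j$ in its multiplicative domain, so it is a $^*$-homomorphism. Moreover, $\|\Phi_i(x)\| \to \|x\|$ for all self-adjoint $x$, and hence for all $x$ by the $C^*$-identity.
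\end{proof}

\begin{lemma}\label{lem:tensor}
  Let $\psi_\lambda \colon C \to M_{r_\lambda}$ be an asymptotically multiplicative net of c.p.c.\ maps and let $D$ be a $C^*$-algebra. Then $\Psi_\lambda = \psi_\lambda \otimes \id_D$ is an asymptotically multiplicative net of c.p.c.\ maps on $C \otimes D$. In particular, $\|\Psi_\lambda(f(y)) - f(\Psi_\lambda(y))\| \to 0$ whenever $y$ is self-adjoint and $f$ is continuous with $f(0) = 0$.
\end{lemma}

\begin{proof}
  The maps $\Psi_\lambda$ are c.p.c., and they are asymptotically multiplicative on the algebraic tensor product, which is dense. For the last statement, approximate $f$ by polynomials.
\end{proof}

\section{Mapping cones and Kazhdan projections}\label{sec:cones}

This section constructs the algebra behind Theorem~\ref{thm:B}. Let $\pi \colon E \to Q$ be a surjective $^*$-homomorphism between separable unital $C^*$-algebras, with kernel $J$. Its mapping cone
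\[
  C_\pi = \{ (e, f) \in E \oplus CQ : f(1) = \pi(e) \}
\]
fits into an extension
\begin{equation}\label{eq:cone-ext}
  0 \longrightarrow J \longrightarrow C_\pi \longrightarrow CQ \longrightarrow 0.
\end{equation}

The contraction of $CQ$ lifts to an asymptotic homotopy starting at $\id_{C_\pi}$. This is the conclusion of the asymptotic homotopy lifting property of \cite{CS}; see also \cite{Shu}. In our situation, the Connes--Higson construction \cite{CH} gives a formula for the lift.

\begin{proposition}\label{prop:shape}
  If $J$ is contractible, then $\id_{C_\pi}$ is null-homotopic as an asymptotic morphism.
\end{proposition}

\begin{proof}
  Let $(u_t)_{t \in \mathbb R_+}$ be a continuous approximate unit of positive contractions for $J$ that is quasicentral in $E$. Define positive contractions $h_t \in C([0,1], C_\pi)$ by
  \[
    h_t(r) = \big( r + (1-r)u_t,\ s \mapsto rs1_Q \big), \qquad r \in [0,1].
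  \]
  The algebra $E$ acts on $C_\pi$ by multipliers through $\id_E \oplus \pi$, and $h_t$ asymptotically commutes with this action. Hence $f \otimes e \mapsto (f(h_t)e)_t$ defines a $^*$-homomorphism
  \[
    \Theta \colon CE \longrightarrow C([0,1], C_\pi)_{\rm as}.
  \]
  If $e \in J$, then $f(h_t(r))e \to (f(1)e, 0)$ uniformly in $r$. So $\Theta$ vanishes on $C_0((0,1), J)$. This ideal is the kernel of the surjection $CE \to C_\pi$ given by $F \mapsto (F(1), \pi F)$, so $\Theta$ descends to $C_\pi$.

  At $r = 1$ the resulting asymptotic homotopy is $\id_{C_\pi}$. At $r = 0$ it sends the class of $f \otimes e$ to $(f(u_t)e, 0)_t$, so it factors through the contractible algebra $J$.
\end{proof}

The minimal tensor product does not respect this homotopy. To see this, we move a rank one piece of a Kazhdan projection continuously to infinity.

\begin{lemma}\label{lem:ghost}
  There is a surjection $\pi \colon E \to Q$ as above, with kernel $J \cong C_0(\mathbb R_+, \mathcal K)$, and a non-zero projection $q \in E \otimes \cB(\ell^2)$ such that $(\pi \otimes \id)(q) = 0$.
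\end{lemma}

\begin{proof}
  Let $p_0 < p_1 < \cdots$ be the primes. The group $\mathrm{SL}_3(\mathbb Z)$ acts $2$-transitively on the projective plane over $\mathbb Z/p_k$. Its representation $\sigma_k$ on the space $H_k$ of functions with sum zero is therefore irreducible, of dimension $d_k = p_k^2 + p_k$. By Bertrand's postulate, $d_k < d_{k+1} \leq 4d_k$. Set $H = \bigoplus_k H_k$ and $\sigma = \bigoplus_k \sigma_k$, and let $e_k$ be the projection onto $H_k$.

  Identify $H \otimes \bar H$ with the Hilbert--Schmidt operators on $H$. By Schur's lemma, the vectors $\xi_k = d_k^{-1/2} e_k$ form an orthonormal basis for the invariant vectors of $\sigma \otimes \bar\sigma$. Let $P$ be the projection onto their closed span. Since $\mathrm{SL}_3(\mathbb Z)$ has property (T), $P$ is the image of the Kazhdan projection of the full group $C^*$-algebra \cite{AW}. Thus
  \[
    P \in C^*\big(\sigma(\mathrm{SL}_3(\mathbb Z))\big) \otimes \cB(\bar H).
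  \]

  Choose an isometry $v \in \cB(H)$ with $vH_k \subseteq H_{k+1}$ for all $k$. Then $(v \otimes \bar v)\xi_k$ lies in $H_{k+1} \otimes \bar H_{k+1}$, and its inner product with $\xi_{k+1}$ is $(d_k/d_{k+1})^{1/2}$. The operator $v' = \bar v \sum_k (d_{k+1}/d_k)^{1/2} \bar e_k$ is bounded, and $S = P(v \otimes v')P$ satisfies $S\xi_k = \xi_{k+1}$.

  For $t \in \mathbb R_+$, put
  \[
    g_k(t) = \max\{0, 1 - |t-k|\}^{1/2} \quad\text{and}\quad g(t) = \sum_k g_k(t) e_k.
  \]
  Let $E \subseteq C_b(\mathbb R_+, \cB(H))$ be generated by $J = C_0(\mathbb R_+, \mathcal K(H))$, the function $g$, and the constant functions with values in $\sigma(\mathrm{SL}_3(\mathbb Z)) \cup \{v\}$. Let $\pi \colon E \to Q = E/J$ be the quotient map, and define
  \[
    q = (g \otimes 1)(P + S + S^*)(g \otimes 1) \in E \otimes \cB(\bar H).
  \]
  We have $\sum_k g_k^2 = 1$, and $g_kg_l = 0$ when $|k - l| \geq 2$. So $q(t)$ is the rank one projection onto $\sum_k g_k(t)\xi_k$. The point evaluations separate $E \otimes \cB(\bar H)$, and hence $q$ is a non-zero projection.

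  Let $\omega$ be the functional on $\cB(\bar H)$ given by a vector in $\bar H_k$ and a vector in $\bar H_l$. Then $(\id \otimes \omega)(q)$ is $g_kg_l$ times a constant finite rank operator, so it lies in $J$. The corresponding slice maps separate $Q \otimes \cB(\bar H)$, so $(\pi \otimes \id)(q) = 0$.
\end{proof}

\begin{corollary}\label{cor:not-connective}
  For $\pi$ as in Lemma~\ref{lem:ghost}, the algebra $C_\pi$ is not connective.
\end{corollary}

\begin{proof}
  The map $\gamma \colon E \to C_\pi$ given by $\gamma(e) = (e, s \mapsto s\pi(e))$ is c.p.c. Under the embedding of $C_\pi \otimes \cB(\ell^2)$ into $(E \oplus CQ) \otimes \cB(\ell^2)$, the element $(\gamma \otimes \id)(q)$ becomes $(q, 0)$. It is therefore a non-zero projection, and Theorem~\ref{thm:DP} applies.
\end{proof}

\section{A local homotopy lifting property}\label{sec:local}

Throughout this section, fix a $C^*$-algebra $A$, self-adjoint contractions $x_1, \dots, x_d$ in $A$, and $\epsilon > 0$. Choose $0 < \eta \leq \min\{\epsilon, 1\}$ and an integer $K \geq 1$ such that
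\begin{equation}\label{eq:constants}
  6\sqrt{3\eta} + \frac{4\pi}{K} \leq \frac{\epsilon}{3},
\end{equation}
and set $R = K + 5$.

We enlarge $A$ slightly, in order to have an interior point in Section~\ref{sec:proof}. Let $l_1, \dots, l_d$ be the creation operators on the full Fock space over $\mathbb C^d$, and put $s_j = \frac\eta4(l_j + l_j^*)$, so that $\|s_j\| \leq \eta/2$. Define
\[
  \cA = A^+ \oplus C^*(1, s_1, \dots, s_d) \qquad\text{and}\qquad z_j = (x_j, s_j) \in \cA.
\]
Let $\chi$ be the character of $\cA$ induced by $A^+ \to A^+/A = \mathbb C$, and let $\tau$ be the state induced by the vacuum vector.

Write $W$ for the set of words of length at most $R$ in $z_1, \dots, z_d$, including the empty word $1$, and let $n = |W|$. Distinct words in the $s_j$ send the vacuum to linearly independent vectors. So distinct words in the $z_j$ are linearly independent, and the matrix $[\tau(v^*w)]_{v, w \in W}$ is invertible. Finally, set
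\[
  \cX = \{z_j, z_j^2 : 1 \leq j \leq d\} \qquad\text{and}\qquad \cS = \operatorname{span}(\{1\} \cup \cX).
\]

For a u.c.p.\ map $\theta \colon \cA \to M_k$, put $\delta_j(\theta) = \theta(z_j^2) - \theta(z_j)^2 \geq 0$. For a word $w$, let $w[\theta]$ be the same word in $\theta(z_1), \dots, \theta(z_d)$.

\begin{definition}\label{def:admissible}
  A pair $(\theta, V)$ consisting of a u.c.p.\ map $\theta \colon \cA \to M_k$ and a linear map $V \colon \mathbb C^m \to \mathbb C^k$ is \emph{admissible} if
  \begin{enumerate}
  \item there is a point-norm continuous path of u.c.p.\ maps $\theta_t \colon \cA \to M_k$ from $\chi(\cdot)1$ to $\theta$ with $\|\delta_j(\theta_t)\| \leq \epsilon$ for all $j$ and $t$, and
  \item $\delta_j(\theta)\, w[\theta]\, V = 0$ for all $j$ and all words $w$ of length at most $2$.
  \end{enumerate}
\end{definition}

Condition (ii) keeps the existing errors away from the range of $V$, which is where $\theta$ will be modified. This is what prevents errors from accumulating.

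Let $\mathcal L_m$ be the finite dimensional real vector space of self-adjoint linear maps $\cS \to M_m$. Define
\[
  \cC_m = \{ V^*\theta(\cdot)V|_{\cS} : (\theta, V) \text{ is admissible} \} \subseteq \mathcal L_m.
\]
Taking direct sums shows that $\cC_m$ is a convex cone. It is invariant under $\phi \mapsto T^*\phi(\cdot)T$ for $T \in M_m$, and it contains $\chi(\cdot)G$ for every $G \geq 0$.

Let $\cU_m$ be the set of $\phi \in \mathcal L_m$ for which there is $\phi' \in \cC_m$ with
\begin{equation}\label{eq:thick}
  \phi'(1) = \phi(1) \quad\text{and}\quad -\eta\phi(1) < \phi(e) - \phi'(e) < \eta\phi(1), \qquad e \in \cX.
\end{equation}
Here $a < b$ means that $b - a$ is positive and invertible. In particular, $\phi(1) > 0$. The set $\cU_m$ is a convex cone. It is also open: if $\psi$ is close to $\phi$, then \eqref{eq:thick} holds for $\psi$ and $T^*\phi'(\cdot)T$, where $T = \phi(1)^{-1/2}\psi(1)^{1/2}$.

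A completely positive map $\Gamma \colon \cA \to M_m$ induces a completely positive map
\[
  \Gamma^\sharp \colon \cA \to M_{nm}, \qquad \Gamma^\sharp(a) = [\Gamma(v^*aw)]_{v, w \in W}.
\]
It records the Stinespring dilation of $\Gamma$ up to distance $R$ from $\mathbb C^m$. The next theorem says that if this neighborhood is approximately realized by a null-homotopic map, then its center is realized exactly, with the same $\epsilon$.

\begin{theorem}\label{thm:local}
  If $\Gamma \colon \cA \to M_m$ is completely positive and $\Gamma^\sharp|_{\cS} \in \cU_{nm}$, then $\Gamma|_{\cS} \in \cC_m$.
\end{theorem}

\begin{proof}
  The matrix $G = \Gamma^\sharp(1)$ is invertible, and $\beta = G^{-1/2}\Gamma^\sharp(\cdot)G^{-1/2}$ is u.c.p. By \eqref{eq:thick}, there is an admissible pair $(\theta, V)$ in which $V \colon \mathbb C^{nm} \to \mathbb C^k$ is an isometry and
  \begin{equation}\label{eq:close}
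    \|V^*\theta(e)V - \beta(e)\| \leq \eta, \qquad e \in \cX.
  \end{equation}

  Let $\iota_w \colon \mathbb C^m \to \mathbb C^{nm}$ be the inclusion of the summand indexed by $w \in W$, and put $\zeta_w = G^{1/2}\iota_w$. Then $\zeta_v^*\beta(a)\zeta_w = \Gamma(v^*aw)$, and the ranges of the $\zeta_v$ span $\mathbb C^{nm}$. For $|w| < R$, it follows that $\beta(z_j)\zeta_w = \zeta_{z_jw}$, and then that $\zeta_w^*\delta_j(\beta)\zeta_w = 0$. Let $P_i$ be the projection onto the span of the ranges of the $\zeta_w$ with $|w| \leq i$, so that $P_i = 1$ for $i \geq R$. Since $\delta_j(\beta) \geq 0$, we obtain
  \begin{equation}\label{eq:filtration}
    \beta(z_j)P_i = P_{i+1}\beta(z_j)P_i \qquad\text{and}\qquad \delta_j(\beta)P_{R-1} = 0.
  \end{equation}

  We first show that $V$ almost intertwines $\beta$ and $\theta$. Set $T = (\theta(z_j)V - V\beta(z_j))P_{R-1}$. Since $\delta_j(\theta)V = 0$, the operator $T^*T$ is the compression by $P_{R-1}$ of
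  \[
    V^*\theta(z_j^2)V - V^*\theta(z_j)V\beta(z_j) - \beta(z_j)V^*\theta(z_j)V + \beta(z_j)^2.
  \]
  By \eqref{eq:close} and \eqref{eq:filtration}, $\|T\|^2 \leq 3\eta$. Applying this estimate twice in the case $e = z_j^2$ gives
  \begin{equation}\label{eq:intertwine}
    \big\|\big(\theta(e)V - V\beta(e)\big)P_{R-2}\big\| \leq 2\sqrt{3\eta}, \qquad e \in \cX.
  \end{equation}

  Next we glue $\beta$ to $\theta$. Let $\alpha_i = 0$ for $i \leq 4$, let $\alpha_i = (i-4)\pi/(2K)$ for $4 \leq i \leq K+4$, and let $\alpha_R = \pi/2$. With $Q_i = P_i - P_{i-1}$ and $P_{-1} = 0$, define
  \[
    g = \sum_{i=0}^R \cos(\alpha_i)Q_i \qquad\text{and}\qquad h = \sum_{i=0}^R (1 - \sin\alpha_i)Q_i.
  \]
  Both are positive contractions that are supported under $P_{R-2}$ and act as the identity on the range of $P_4$. By \eqref{eq:filtration}, $\beta(z_j)$ is tridiagonal with respect to the $Q_i$, so its commutators with $g$ and $h$ have norm at most $\pi/K$. As $\delta_j(\beta)$ annihilates $g$ and $h$, it follows that
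  \begin{equation}\label{eq:commutators}
    \|[g, \beta(e)]\| \leq \frac{2\pi}{K} \quad\text{and}\quad \|[h, \beta(e)]\| \leq \frac{2\pi}{K}, \qquad e \in \cX.
  \end{equation}
  Put $F = 1 - VhV^*$. Then $F^2 = 1 - Vg^2V^*$, so
  \begin{equation}\label{eq:glue}
    \theta'(a) = F\theta(a)F + Vg\beta(a)gV^*, \qquad a \in \cA,
  \end{equation}
  defines a u.c.p.\ map. We claim that $(\theta', V\zeta_1)$ is admissible.

  Let $e \in \cX$. From \eqref{eq:intertwine} and \eqref{eq:commutators},
  \begin{align*}
    \|[\theta(e), F]\| &\leq 4\sqrt{3\eta} + 2\pi/K, \\
    \|\theta(e)Vg^2V^* - Vg\beta(e)gV^*\| &\leq 2\sqrt{3\eta} + 2\pi/K.
  \end{align*}
  Thus $\Delta_e = \theta'(e) - \theta(e)$ has norm at most $\epsilon/3$ by \eqref{eq:constants}. For the linear path $\theta^t = (1-t)\theta + t\theta'$, this gives $\|\delta_j(\theta^t) - \delta_j(\theta)\| \leq \epsilon$.

  For $i = 1, 2$, let $N_i$ be the projection onto the span of the ranges of the $w[\theta]V$ with $|w| \leq i$. By \eqref{eq:glue} and the identity $\theta(z_j^2)V = \theta(z_j)^2V$, we have $\Delta_{z_j} \in N_1M_kN_1$ and $\Delta_{z_j^2} \in N_2M_kN_2$. Therefore
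  \[
    \delta_j(\theta^t) - \delta_j(\theta) = t\Delta_{z_j^2} - t\theta(z_j)\Delta_{z_j} - t\Delta_{z_j}\theta(z_j) - t^2\Delta_{z_j}^2 \in N_2M_kN_2.
  \]
  On the other hand, $\delta_j(\theta)N_2 = 0$ by admissibility. So $\delta_j(\theta^t)$ is an orthogonal sum of two operators of norm at most $\epsilon$. Concatenating $(\theta^t)$ with the given path to $\theta$ proves Definition~\ref{def:admissible}(i) for $\theta'$.

  Finally, $FVP_4 = 0$ and $gP_4 = P_4$. Together with \eqref{eq:filtration}, this yields
  \[
    \theta'(z_j)VP_3 = V\beta(z_j)P_3 \qquad\text{and}\qquad \theta'(z_j^2)VP_2 = V\beta(z_j^2)P_2.
  \]
  Hence $\delta_j(\theta')VP_2 = V\delta_j(\beta)P_2 = 0$, and the range of $w[\theta']V\zeta_1$ lies in that of $VP_2$ whenever $|w| \leq 2$. This proves Definition~\ref{def:admissible}(ii). The same identities give
  \[
    (V\zeta_1)^*\theta'(a)(V\zeta_1) = \zeta_1^*\beta(a)\zeta_1 = \Gamma(a), \qquad a \in \cS,
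  \]
  so $\Gamma|_{\cS} \in \cC_m$.
\end{proof}

\section{A converse to Voiculescu's theorem}\label{sec:converse}

Theorems~\ref{thm:A} and~\ref{thm:B} both rest on the following result, which converts the failure of connectivity into a single inequality. We deduce them from it here and prove it in the next section.

\begin{theorem}\label{thm:main}
  Let $A$ be a separable $C^*$-algebra that is not connective. Then there are an integer $n \geq 1$ and $\kappa \in (0,1)$ with the following property. Let $\cH = \bigoplus_{k \geq 0} \mathbb C^{n^k}$ and let $p_k$ be the projection onto the $k$th summand. There are a self-adjoint $y \in A \otimes \cB(\cH)$ and an element $c \in A^+ \otimes \cB(\cH)$ such that
  \begin{enumerate}
  \item $yp_k = p_ky$ and $cp_k = p_{k+1}c$ for all $k \geq 0$;
  \item the spectrum of $y_0 = yp_0 \in A$ meets $[1, \infty)$;
  \item $y - \kappa \leq c^*(y - 1)c$.
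  \end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Theorem~\ref{thm:DP} gives (i)$\Rightarrow$(ii). Taking $B = \cO_2$ gives (ii)$\Rightarrow$(iii), and (ii)$\Rightarrow$(iv) holds because quasidiagonal $C^*$-algebras are stably finite \cite[Section~7.1]{BO}. So we assume that $A$ is not connective and show that (iii) and (iv) fail. Take $n$, $\kappa$, $y$, and $c$ from Theorem~\ref{thm:main}, and set $X = c\,(y - \kappa)_+ \in A \otimes \cB(\cH)$. Then
  \begin{equation}\label{eq:X}
    Xp_k = p_{k+1}X \qquad\text{and}\qquad X^*yX - X^*X \geq (y - \kappa)_+^3.
  \end{equation}

  Suppose that $B$ is non-zero and unital and that $A \otimes B$ is quasidiagonal. We construct an amenable trace on $B$. Let $\psi_\lambda \colon A \otimes B \to M_{r_\lambda}$ witness quasidiagonality. Tensoring with the identity of $\cB(\cH)$ and reordering the factors gives maps
  \[
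    \Psi_\lambda \colon \big(A \otimes \cB(\cH)\big) \otimes B \longrightarrow M_{r_\lambda} \otimes \cB(\cH).
  \]
  They are $\cB(\cH)$-bimodule maps, and Lemma~\ref{lem:tensor} applies to them. Put $Y = \Psi_\lambda(y \otimes 1)$ and $Z = \Psi_\lambda(X \otimes 1)$, suppressing $\lambda$. Then $Y$ is a direct sum of self-adjoint matrices $Y_k$ of size $r_\lambda n^k$, and $Z$ maps the $k$th summand into the next one. Let $\nu_k(s)$ be the number of eigenvalues of $Y_k$ in $(s, \infty)$, counted with multiplicity.

  Fix $\kappa < \kappa_0 < \kappa_1 < 1$. Since $\|(Y_0 - \kappa)_+\| \to \|(y_0 - \kappa)_+\| \geq 1 - \kappa$, we have $\nu_0(\kappa_1) \geq 1$ for large $\lambda$. By \eqref{eq:X}, for large $\lambda$ we also have
  \[
    Z^*(Y - 1)Z \geq (Y - \kappa)_+^3 - \tfrac12(\kappa_0 - \kappa)^3.
  \]
  The right side is positive definite on the spectral subspace of $Y_k$ for $(\kappa_0, \infty)$. So $Z$ maps this subspace injectively onto one on which $Y_{k+1} - 1$ is positive definite. By the min-max principle,
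  \[
    1 \leq \nu_k(\kappa_1) \leq \nu_k(\kappa_0) \leq \nu_{k+1}(\kappa_1), \qquad k \geq 0.
  \]
  As $\nu_k(\kappa_1) \leq r_\lambda n^k$, the ratio $\nu_{k+1}(\kappa_1)/\nu_k(\kappa_1)$ cannot exceed $n + 1$ for every $k$. Hence there is $k = k(\lambda)$ with
  \begin{equation}\label{eq:ratio}
    1 \leq \nu_k(\kappa_0) \leq (n+1)\,\nu_k(\kappa_1).
  \end{equation}

  Let $L_\lambda$ be the spectral projection of $Y_{k(\lambda)}$ for $(\kappa_0, \infty)$, and let $\tr_\lambda$ be the normalized trace on the matrix algebra with unit $L_\lambda$. Choose a continuous $f \colon \mathbb R \to [0,1]$ that vanishes on $(-\infty, \kappa_0]$ and equals $1$ on $[\kappa_1, \infty)$. Define c.p.c.\ maps on $B$ by
  \[
    \phi_\lambda(b) = L_\lambda \Psi_\lambda(f(y) \otimes b) L_\lambda.
  \]
  The operator $\Psi_\lambda(f(y) \otimes b)$ is block diagonal, and it is asymptotically equal in norm to $f^{1/2}(Y)\Psi_\lambda(f^{1/2}(y) \otimes b)$. Thus $\|(1 - L_\lambda)\Psi_\lambda(f(y) \otimes b)L_\lambda\| \to 0$, and so
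  \begin{equation}\label{eq:order-zero}
    \big\|\phi_\lambda(b)\phi_\lambda(b') - L_\lambda\Psi_\lambda(f(y)^2 \otimes bb')L_\lambda\big\| \longrightarrow 0, \qquad b, b' \in B.
  \end{equation}
  Take limits along a cofinal ultrafilter to define a positive functional
  \[
    \mu(b) = \lim_\lambda \tr_\lambda\big(L_\lambda\Psi_\lambda(f(y)^2 \otimes b)L_\lambda\big).
  \]
  By \eqref{eq:ratio}, $\mu(1) = \lim_\lambda \tr_\lambda(L_\lambda f(Y)^2) \geq 1/(n+1)$. By \eqref{eq:order-zero},
  \[
    \mu(bb') = \lim_\lambda \tr_\lambda\big(\phi_\lambda(b)\phi_\lambda(b')\big),
  \]
  so $\mu$ is tracial. The functional $b \otimes b' \mapsto \tr_\lambda(\phi_\lambda(b)\phi_\lambda(b'))$ is the composition of $\phi_\lambda \otimes \phi_\lambda^{\rm op}$ with a state, so it is contractive on $B \otimes B^{\rm op}$. By Theorem~\ref{thm:amenable}, $\mu/\mu(1)$ is amenable. Hence (iii) fails.

  To see that (iv) fails, we use a scaling element, as in \cite{BC}. Put $b = (y - 1)_+$. If $b = 0$, then Theorem~\ref{thm:main}(iii) gives $y \leq \kappa$, which contradicts Theorem~\ref{thm:main}(ii). So $b \neq 0$. Define
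  \[
    X_1 = (1 - \kappa)^{-3/2}\,b^{1/2}X \qquad\text{and}\qquad a = \min\big\{1, (1-\kappa)^{-3}(y - \kappa)_+^3\big\},
  \]
  the latter by functional calculus. Then $ab^{1/2} = b^{1/2}$, and $a \leq X_1^*X_1$ by \eqref{eq:X}. By \cite[Lemma~1.4.4]{Ped}, the limit
  \[
    x = \lim_{i \to \infty} X_1\big(i^{-1} + X_1^*X_1\big)^{-1/2}a^{1/2}
  \]
  exists in norm. It satisfies $x^*x = a$ and $ax = x$. Let $s$ be the unilateral shift. Then $U = x \otimes s + (1 - a)^{1/2} \otimes 1$ is an isometry in the unitization of $A \otimes \cB(\cH \otimes \ell^2)$. It is not a unitary, since $U^*(b \otimes (1 - ss^*)) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Let $A = C_\pi \otimes \cO_2$, with $\pi$ as in Lemma~\ref{lem:ghost}. Since $J \cong C\mathcal K$, tensoring \eqref{eq:cone-ext} with $\cO_2$ exhibits $A$ as an extension of a cone by a cone. Cones are stably projectionless, and their primitive spectra have no non-empty compact open subsets. Both properties pass to extensions. For the second, note that a compact open subset of $\Prim(A)$ meets the spectrum of the quotient in a compact open set, so it is contained in the spectrum of the ideal. This proves (i).

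  Part (ii) follows by tensoring the homotopy of Proposition~\ref{prop:shape} with the nuclear algebra $\cO_2$. Since $C_\pi$ is not connective (Corollary~\ref{cor:not-connective}) and $\cO_2$ has no tracial state, Theorem~\ref{thm:A} gives (iii).
\end{proof}

Theorem~\ref{thm:A} also yields permanence properties that need no exactness assumption. The splitting hypothesis below cannot be removed, by Theorem~\ref{thm:B}.

\begin{corollary}
  Let $A$ and $B$ be separable $C^*$-algebras.
  \begin{enumerate}
  \item $A \otimes B$ is connective if and only if $A$ or $B$ is connective.
  \item If $A$ and $B$ are connective and $0 \to A \to E \to B \to 0$ has a c.p.c.\ splitting, then $E$ is connective.
  \end{enumerate}
\end{corollary}

\begin{proof}
  A non-unitary isometry $U$ as in Theorem~\ref{thm:A}(iv) gives a non-zero projection $1 - UU^*$ in $A \otimes \cB(\ell^2)$. If neither $A$ nor $B$ is connective, the tensor product of two such projections shows that $A \otimes B$ is not connective, by Theorem~\ref{thm:DP}. The converse follows from Theorem~\ref{thm:A}(ii). In the second statement, the sequence remains exact after tensoring with $\cB(\ell^2)$. So $E \otimes \cB(\ell^2)$ has no non-zero projection, and $E$ satisfies Theorem~\ref{thm:A}(iv).
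\end{proof}

Before proving Theorem~\ref{thm:main}, we outline the argument. If every state of $A^+$ belonged to $\cU_1$, then $A$ would have enough null-homotopic maps to be connective. So some state can be separated from $\cU_1$ by an inequality $y_0 \leq 1$. On the smaller cone $\cC_1$, this inequality improves to $y_0 \leq \kappa$. By Theorem~\ref{thm:local}, the improved inequality holds for every $\Gamma$ such that $\Gamma^\sharp$ lies in $\cU_n$. A Lagrange multiplier for this constraint is a new inequality $y_1 \leq 1$ on $\cU_n$, and it satisfies $y_0 - \kappa \leq c_0^*(y_1 - 1)c_0$.

Since Theorem~\ref{thm:local} has no loss, this step can be repeated indefinitely. The state $\tau$ bounds all the multipliers at once. We can then take $y$ to be the direct sum of the $y_k$, and $c$ to be the shift with weights $c_k$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the notation of Section~\ref{sec:local} and put $\kappa = 1/(1 + \eta)$. For a linear map $\phi$ from $\cA$ or $\cS$ to $M_m$, and a matrix $u = [u_{ij}]$ over its domain, define
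\[
  \langle \phi, u \rangle = \sum_{i, j} \phi(u_{ij})_{ij}, \qquad\text{so that}\qquad \langle \phi, a \otimes T \rangle = \Tr\big(\phi(a)T^{\mathsf T}\big).
\]
This identifies the dual of $\mathcal L_m$ with the self-adjoint part of $\cS \otimes M_m$. It also identifies completely positive maps $\cA \to M_m$ with positive functionals on $\cA \otimes M_m$ \cite[Proposition~1.5.14]{BO}. If $\mathbf w = \sum_{w \in W} w \otimes \iota_w \in \cA \otimes M_{nm, m}$, then
\begin{equation}\label{eq:adjoint}
  \langle \Gamma^\sharp, u \rangle = \langle \Gamma, \mathbf w^*u\mathbf w \rangle, \qquad u \in \cA \otimes M_{nm}.
\end{equation}

Let $\cU_m^*$ be the cone of self-adjoint $u \in \cS \otimes M_m$ with $\langle \phi, u \rangle \geq 0$ for all $\phi \in \cU_m$. Define
\[
  \cY_m = \Big\{ y = \sum_{e \in \cX} e \otimes d_e : d_e \in M_m \text{ self-adjoint and } 1 - y \in \cU_m^* \Big\}.
\]

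\begin{lemma}\label{lem:dual}
  Let $m \geq 1$.
  \begin{enumerate}
  \item If $\phi \in \mathcal L_m$ satisfies \eqref{eq:thick} with non-strict inequalities, for some $\phi' \in \cC_m$, then $\langle \phi, u \rangle \geq 0$ for all $u \in \cU_m^*$.
  \item The coefficients of every $y \in \cY_m$ satisfy $\|d_e\| \leq 1/\eta$.
  \item If $u \in \cU_m^*$ and $t \in M_m$ is the coefficient of $1$ in $u$, then $t \geq 0$ and $u = t^{1/2}(1 - y)t^{1/2}$ for some $y \in \cY_m$.
  \item If $y \in \cY_m$ and $\phi \in \cC_m$, then $\langle \phi, \kappa - y \rangle \geq 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (i), note that $\phi + \rho\chi(\cdot)1 \in \cU_m$ for every $\rho > 0$. It follows from (i) that $\cU_m^*$ is invariant under $u \mapsto T^*uT$ for $T \in M_m$. Also, $1 \otimes T \in \cU_m^*$ whenever $T \geq 0$.

  Write $u \in \cU_m^*$ as $1 \otimes t - \sum_e e \otimes t_e$. For $G \geq 0$, apply (i) with $\phi' = \chi(\cdot)G$, where $\phi(e) = \pm\eta G$ for one $e \in \cX$ and $\phi$ vanishes on the others. This gives $\pm\eta t_e \leq t$, which proves (ii) and shows that $t \geq 0$. Let $q$ be the support projection of $t$, and set $y = \sum_e e \otimes t^{-1/2}t_et^{-1/2}$, with inverses taken in $qM_mq$. Then $u = t^{1/2}(1-y)t^{1/2}$, and $1 - y = t^{-1/2}ut^{-1/2} + (1 - q)$ belongs to $\cU_m^*$. This proves (iii).

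  If $\phi \in \cC_m$, then $\pm\phi(e) \leq \phi(1)$ for $e \in \cX$. So (i) applies to the map $1 \mapsto \phi(1)$, $e \mapsto (1+\eta)\phi(e)$. Pairing this map with $1 - y$ gives (iv).
\end{proof}

The following is the dual form of Theorem~\ref{thm:local}. It is essential that the constant does not depend on $m$ or $y$.

\begin{lemma}\label{lem:step}
  There is a constant $C$ such that for all $m \geq 1$ and $y \in \cY_m$, there are $y' \in \cY_{nm}$ and $c = \sum_{w \in W} w \otimes c_w \in \cA \otimes M_{nm, m}$ with $\|c_w\| \leq C$ for all $w$ and
  \[
    y - \kappa \leq c^*(y' - 1)c.
  \]
\end{lemma}

\begin{proof}
  Put $G_0 = \tau^\sharp(1) \in M_n$ and choose $\rho > 0$ with $G_0 \geq \rho 1$. Since $\|s_j\|, \|s_j^2\| \leq \eta/2$, we have
  \begin{equation}\label{eq:slater}
    |\tau(e)| \leq \tfrac\eta2 \quad\text{and}\quad \pm\tau^\sharp(e) \leq \tfrac\eta2 G_0, \qquad e \in \cX.
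  \end{equation}
  In particular, $\Gamma_0 = \tau(\cdot)1_m$ satisfies $\Gamma_0^\sharp|_{\cS} \in \cU_{nm}$.

  Consider the convex cone
  \[
    \big\{ \big(\langle \Gamma, \kappa - y \rangle,\ \Gamma^\sharp|_{\cS}\big) : \Gamma \colon \cA \to M_m \text{ is completely positive} \big\} \subseteq \mathbb R \times \mathcal L_{nm}.
  \]
  By Theorem~\ref{thm:local} and Lemma~\ref{lem:dual}(iv), it is disjoint from the open convex cone $(-\infty, 0) \times \cU_{nm}$. Hence there is a functional $(r, \phi) \mapsto \alpha r - \langle \phi, u \rangle$ that is non-negative on the first cone and strictly negative on the second. The latter forces $\alpha \geq 0$ and $u \in \cU_{nm}^*$. If $\alpha = 0$, then evaluation at $\Gamma_0$ gives a contradiction, so we may assume $\alpha = 1$.

  By \eqref{eq:adjoint}, every positive functional on $\cA \otimes M_m$ is non-negative on $\kappa - y - \mathbf w^*u\mathbf w$. That is,
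  \begin{equation}\label{eq:certificate}
    \mathbf w^*u\mathbf w \leq \kappa - y.
  \end{equation}
  Write $u = t^{1/2}(1 - y')t^{1/2}$ as in Lemma~\ref{lem:dual}(iii), and put $c_w = t^{1/2}\iota_w$. Then $c = t^{1/2}\mathbf w$, and \eqref{eq:certificate} is the required inequality.

  It remains to bound the $c_w$. Let $T \in M_m$ be positive with trace one and let $\Gamma = \tau(\cdot)T$. By \eqref{eq:slater} and Lemma~\ref{lem:dual}(ii), $\langle \Gamma, \kappa - y \rangle \leq 1 + d$. By \eqref{eq:slater} again, Lemma~\ref{lem:dual}(i) applies to $\Gamma^\sharp|_{\cS} - \frac12\chi(\cdot)(G_0 \otimes T)$. Combining this with \eqref{eq:adjoint} and \eqref{eq:certificate},
  \[
    1 + d \geq \langle \Gamma^\sharp, u \rangle \geq \tfrac12\Tr\big((G_0 \otimes T)t^{\mathsf T}\big) \geq \tfrac\rho2\sum_{w \in W}\Tr\big(T(c_w^*c_w)^{\mathsf T}\big).
  \]
  Since $T$ was arbitrary, we can take $C = (2(1+d)/\rho)^{1/2}$.
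\end{proof}

We can now assemble the inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:criterion}, there are self-adjoint contractions $x_1, \dots, x_d$ in $A$ and $\epsilon > 0$ for which no c.p.c.\ map $A \to CM_k$ satisfies \eqref{eq:criterion}. Apply the constructions of Section~\ref{sec:local} to these data, and regard states of $A^+$ as states of $\cA$.

  We claim that some state $\omega$ of $A^+$ has $\omega|_{\cS} \notin \cU_1$. Suppose not. Fix $i$ and choose $\omega$ with $|\omega(x_i)| = \|x_i\|$. By \eqref{eq:thick}, there is an admissible pair $(\theta, V)$ with $V$ a unit vector and $|V^*\theta(z_i)V - \omega(x_i)| < \eta$. Let $(\theta_t)_{t \in [0,1]}$ be the path in Definition~\ref{def:admissible}(i), and define
  \[
    \Phi_i(a)(t) = \theta_t\big((a, 0)\big), \qquad a \in A.
  \]
  Since $\chi$ vanishes on $A$, this is a c.p.c.\ map into a cone over a matrix algebra. We have
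  \[
    \|\Phi_i(x_j)(t) - \theta_t(z_j)\| \leq \eta/2 \qquad\text{and}\qquad \|\Phi_i(x_j^2)(t) - \theta_t(z_j^2)\| \leq \eta^2/4.
  \]
  Hence $\|\Phi_i(x_j^2) - \Phi_i(x_j)^2\| \leq 3\epsilon$ for all $j$, and $\|\Phi_i(x_i)\| \geq \|x_i\| - 3\epsilon$. So $\bigoplus_i \Phi_i$ satisfies \eqref{eq:criterion}. This contradiction proves the claim.

  Separating $\omega|_{\cS}$ from the open convex cone $\cU_1$ gives a self-adjoint $u \in \cS$ with $\omega(u) \leq 0$ and $\phi(u) > 0$ for all $\phi \in \cU_1$. As $\chi|_{\cS} \in \cU_1$, we may normalize so that $\chi(u) = 1$. Then $u = 1 - y_0$, where $y_0 \in \cY_1$ and $\omega(y_0) \geq 1$.

  Apply Lemma~\ref{lem:step} repeatedly to obtain, for $k \geq 0$,
  \[
    y_k = \sum_{e \in \cX} e \otimes d_{k,e} \in \cY_{n^k} \qquad\text{and}\qquad c_k = \sum_{w \in W} w \otimes c_{k,w}
  \]
  with $\|d_{k,e}\| \leq 1/\eta$, $\|c_{k,w}\| \leq C$, and
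  \begin{equation}\label{eq:chain}
    y_k - \kappa \leq c_k^*(y_{k+1} - 1)c_k.
  \end{equation}
  Let $d_e = \bigoplus_k d_{k,e} \in \cB(\cH)$, and let $c_w \in \cB(\cH)$ be the operator that maps the $k$th summand into the next one by $c_{k,w}$. Writing $\varpi \colon \cA \to A^+$ for the first coordinate map, define
  \[
    y = \sum_{e \in \cX} \varpi(e) \otimes d_e \in A \otimes \cB(\cH) \qquad\text{and}\qquad c = \sum_{w \in W} \varpi(w) \otimes c_w \in A^+ \otimes \cB(\cH).
  \]
  Condition (i) holds by construction, and (ii) holds because $\omega(y_0) \geq 1$. Both sides of (iii) are block diagonal, and on the $k$th block the inequality is the image of \eqref{eq:chain} under $\varpi \otimes \id$. Since the minimal tensor product is spatial, (iii) follows.
\end{proof}

\end{document}
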